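# A streaming glitch probability for iDQ with minimax-optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The iDQ pipeline uses auxiliary channels to predict noise transients in gravitational-wave detectors. Huxford *et al.* measured its efficiency, proposed a glitch probability built from coincidence counts, and left a low-latency, segment-based version to future work. We construct such a probability and prove that it is accurate. Suppose the true probability is set by $k$ unknown couplings among $M$ candidate vetoes, which may switch on and off at unknown times. Over $T$ time bins containing $N$ glitches on average, with labels delayed by $D$ bins, the expected total absolute error is $O(\sqrt{NkL}+(D+1)kL)$, where $L=O(\ln MT)$. The computing cost is at most linear in $M$ and does not depend on $k$. A lower bound shows that no method can improve either term beyond a constant factor when $k\le\sqrt M$ and $T$ is polynomial in $M$. In the same setting, the ordering rule used by iDQ and any classifier with frozen training can both make errors proportional to $N$. On arbitrary data, our flags also match the efficiency of any supplied classifier at equal deadtime, up to a deficit that vanishes as glitches accumulate. All results are analytic.

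## I. INTRODUCTION

Searches with the LIGO, Virgo, and KAGRA detectors must separate astrophysical signals from short instrumental disturbances, known as glitches. Many glitches leave a trace in auxiliary channels that do not respond to gravitational waves. The iDQ framework [1] turns these traces into statements about the strain data, usually with the Ordered Veto List (OVL) classifier [2]. Its flags were used in low-latency searches during the fourth observing run [3].

Huxford *et al.* [4] found that iDQ recovers 39,398 of the 100,512 glitches reported by Omicron [5] at Livingston in the second half of the third observing run (O3b). They also introduced an estimate of $P(\text{glitch}|\text{data})$. It depends on the choice of coincidence windows, and it turns downward at high rank because rarely active vetoes can earn a perfect record by chance. More recently, Chintala *et al.* [6] introduced the GIANTS and TITAN neural networks, the best of which outperforms OVL on nine of ten test periods. None of these methods comes with a bound on its error in a changing detector.

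In this work, we replace training and calibration with a single streaming update. We show that it attains the smallest possible worst-case error, up to a constant, for detectors described by a veto list.

The construction draws on learning theory. Kearns and Schapire [7] learned probabilistic lists of this type from independent, identically distributed samples, with a sample size polynomial in $M$. Littlestone's Winnow [8] and its tracking variant [9] learn a union of $k$ rules with only a logarithmic dependence on $M$, but they predict labels rather than probabilities. Our update is a form of defensive forecasting [10] with multicalibration tests [11], and is closest to the algorithm of Okoroafor, Kleinberg, and Kim [12]. Applied directly to lists, their method needs either a weight for each of roughly $M^k$ lists or an oracle that optimizes over them. Other links between such tests and predictive accuracy appear in Refs. [13, 14], and one-sided approximation is the basis of reliable learning [15].

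Our contribution is the proof that tests on *single* vetoes recover the probability of an entire time-dependent list at the optimal rate. The rate scales with the number of glitches rather than the observing time, and latency enters only additively. We are not aware of an earlier efficient method with this guarantee.

Section II sets out the problem and reviews iDQ. Section III describes the new pipeline and proves its error bound and optimality. Section IV applies it to glitch and witness identification and compares it with existing classifiers.

## II. BACKGROUND

### A. Omicron labels and vetoes

We divide the observing time into bins $t=1,\dots,T$, with $T\ge4$. The label $y_t$ is 1 if bin $t$ overlaps an Omicron glitch segment and 0 otherwise. Glitches are counted in bins throughout.

A *veto* is a binary series $x_{j,t}$, with $j=1,\dots,M$. It may be an OVL configuration of channel, threshold, and window, a coincidence of two channels, or a threshold on another classifier. Binary inputs are a natural choice, since Ref. [6] found that they carry nearly all the predictive information in Omicron features. We always include the constant veto $x_{1,t}=1$.

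A forecast $q_t\in[0,1]$ has *latency* $D$ if it uses only vetoes through bin $t$ and labels through bin $t-D-1$. A gravitational wave that affects only the labels in bins $t-D,\dots,t$ then cannot influence $q_t$.

Let $\mathcal F_t$ be an increasing family of information sets containing the vetoes through $t$ and all labels before $t$. We define

$$
p_t=P(y_t=1\,|\,\mathcal F_t),\qquad N=\mathbb E\sum_t p_t,\qquad \mathcal E=\mathbb E\sum_t|p_t-q_t| . \tag{1}
$$

Here $p_t$ is the true glitch probability, $N$ is the expected number of glitches, and $\mathcal E$ is the error we wish to control. We assume neither stationarity nor independence.

### B. iDQ

OVL orders its vetoes by their performance on training data and gives each time the rank of the first active veto. iDQ then calibrates this rank. With the signs of the exponents corrected, Eq. (10) of Ref. [4] estimates the glitch probability above a threshold as

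$$
\frac{(1-e^{-\sigma_{\rm omic}w_{\rm coinc}})(1-e^{-\chi})}{1-e^{-\sigma_{\rm idq}w_{\rm idq}}}
\simeq\frac{\sigma_{\rm coinc}}{\sigma_{\rm idq}}\,\frac{w_{\rm coinc}}{w_{\rm idq}}\,\frac{1-e^{-\chi}}{\chi}. \tag{2}
$$

The $\sigma$ are event rates, the $w$ are windows, and $\chi=\sigma_{\rm coinc}/\sigma_{\rm omic}$ is the efficiency. The approximation holds for rare events.

The first factor on the right is the desired fraction of flags that are glitches. The second is the window dependence noted in Ref. [4]. The third is a further bias that does not decrease with more data. It equals 0.83 at the reported efficiency of 39%, and 0.63 for a perfect witness.

### C. Veto lists

A *list* has $k\ge1$ entries, each consisting of a veto $j_i$, a probability $a_i$, and a time interval $I_i$. It predicts

$$
\ell_t=\max_{i\le k}a_i\,x_{j_i,t}\,\mathbf 1\{t\in I_i\}. \tag{3}
$$

This is a monotonically calibrated OVL model whose entries may appear and disappear. We measure its mismatch with the detector by

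$$
B=\mathbb E\sum_t(p_t-\ell_t)_+,\qquad V=\sum_{i=1}^kV_i,\qquad V_i=\mathbb E\sum_{t\in I_i}x_{j_i,t}(a_i-p_t)_+ , \tag{4}
$$

where $u_+=\max(u,0)$. Thus $B$ counts probability that the list misses, and $V$ counts probability that its entries overstate. Both vanish if $p_t=\ell_t$.

For example, independent sources above a background give $p_t=1-(1-b_0)\prod_i(1-b_ix_{j_i,t})$. Take the constant veto with probability $b_0$, and the others with $a_i=1-(1-b_0)(1-b_i)$. Then $V=0$, and $B$ is at most the expected number of glitches in bins where two or more sources are active.

Lists appear only in the analysis. The pipeline is told neither the entries nor $k$.

## III. PIPELINE IMPROVEMENTS

OVL commits to one ordering of the vetoes. We instead keep a weight for each claim that a veto implies a probability above or below a given level, and we report the level at which these claims balance.

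### A. A rank from weighted vetoes

Fix a resolution $0<\gamma\le1/2$. Define the levels

$$
c_0=0,\qquad c_g=(1+\gamma)^{g-G}\quad(1\le g\le G),\qquad G=1+\left\lceil\frac{\ln T}{\ln(1+\gamma)}\right\rceil ,
$$

so that $c_1\le1/T$ and $c_G=1$. Fix also a finite set $\mathcal H$ of learning rates in $(0,1/(4D+4)]$. Our default choice is

$$
\gamma=T^{-1/2},\qquad \mathcal H=\left\{\frac{2^{-m}}{4D+4}:\ m=0,\dots,\lceil\log_2T\rceil\right\}.
$$

An *account* $\alpha$ consists of a veto $j$, a level $g$, a rate $\eta_\alpha\in\mathcal H$, and a direction, up or down. It carries a positive weight $w_{\alpha,t}$. For a trial rank $r\in[0,G+1]$, let $\varphi_g(r)=\min\{1,(r-g)_+\}$ and

$$
v_{\alpha,t}(r)=\begin{cases}x_{j,t}\,[1-\varphi_g(r)]&\text{(up)},\\ -x_{j,t}\,\varphi_g(r)&\text{(down)}.\end{cases}
$$

The rank $r_t$ and the reported probability $q_t$ are defined by

$$
\sum_\alpha\eta_\alpha w_{\alpha,t}\,v_{\alpha,t}(r_t)=0,\qquad q_t=c_{\lfloor r_t\rfloor}. \tag{5}
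$$

The sum is continuous and piecewise linear in $r$. Because of the constant veto, it decreases strictly from a positive value at $r=0$ to a negative value at $r=G+1$. The root is therefore unique, and one scan through the levels finds it.

Write $\varphi_{g,t}=\varphi_g(r_t)$ and $v_{\alpha,t}=v_{\alpha,t}(r_t)$. By construction,

$$
\varphi_{g,t}=1\ \text{ if }q_t>c_g,\qquad \varphi_{g,t}=0\ \text{ if }q_t<c_g. \tag{6}
$$

Thus $\varphi_{g,t}$ is the flag at threshold $c_g$. A fractional value means that the bin is flagged with that probability.

### B. Updating with delayed labels

Let $z_{\alpha,t}=v_{\alpha,t}(y_t-q_t)$. Starting from $w_{\alpha,1}=1$, we set

$$
w_{\alpha,t+1}=w_{\alpha,t}+1+\eta_\alpha\,w_{\alpha,t-D}\,z_{\alpha,t-D}, \tag{7}
$$

omitting the last term for $t\le D$. The added 1 lets an account recover when a new coupling appears, as in the Shiryaev–Roberts change detector [16].

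Equations (5) and (7) are the whole pipeline, and it has latency $D$. The added 1 can be accumulated until a veto is next active. The cost is then $O(G|\mathcal H|)$ operations per activation of a veto.

### C. Bounding the weights

Define

$$
L=\ln\!\big[2M(G+1)|\mathcal H|\,T\big],
$$

which is $O(\ln MT)$ for the default choice. For a rate $\eta\in\mathcal H$, define

$$
\kappa=1-2\eta D\ \ge\tfrac12,\qquad \delta=\frac{\eta}{2(\kappa-\eta)}\ \le\eta\le\tfrac14 .
$$

**Lemma 1.** *All weights are positive. For any data, any account with rate $\eta$, and any interval $I$, there are $\mathcal F_t$-measurable numbers $\rho_t\in[\kappa,1/\kappa]$ such that*

$$
\sum_{t\in I}\rho_t\,(z_t-\delta z_t^2)\le L/\eta . \tag{8}
$$

*Proof.* For each account and each start time $s\in\{1,\dots,T\}$, define a balance by $W^s_t=1$ for all integers $t\le s$, and

$$
W^s_{t+1}=W^s_t+\eta\,W^s_{t-D}\,z_t\qquad(t\ge s).
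$$

The sum $\sum_{s=1}^tW^s_{t-D}$ equals 1 at $t=1$ and obeys Eq. (7). It is therefore equal to $w_t$.

Fix $s$ and put $\rho_t=W^s_{t-D}/W^s_t$. Suppose that each step before $t$ multiplied the balance by a factor in $[1-2\eta,1+2\eta]$. Since $(1-2\eta)^D\ge\kappa$ and $(1+2\eta)^D\le1/\kappa$, we have $\kappa\le\rho_t\le1/\kappa\le2$. The next factor is $1+\eta\rho_tz_t$, which lies in the same range because $|z_t|\le1$. By induction on $t$, all balances and weights are positive, and Eq. (5) is well defined in every bin.

In bin $t$, the total of all balances over all accounts changes by

$$
(y_t-q_t)\sum_\alpha\eta_\alpha w_{\alpha,t}v_{\alpha,t}=0 .
$$

The total starts at $e^L$, so no balance ever exceeds $e^L$. Taking $s$ to be the first bin of $I$ gives

$$
\sum_{t\in I}\ln(1+\eta\rho_tz_t)\le L .
$$

For $|u|<1$ we have $\ln(1+u)\ge u-u^2/[2(1-|u|)]$. With $u=\eta\rho_tz_t$ and $\rho_t\le1/\kappa$, the right side is at least $\eta\rho_t(z_t-\delta z_t^2)$. This proves Eq. (8). ∎

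### D. Performance of the new pipeline

Our main result compares the pipeline with every list at once.

**Theorem 1.** *For any joint distribution of vetoes and labels, any fixed list with $k$ entries, and any $\eta\in\mathcal H$,*

$$
\mathcal E\le\frac{2(B+V)+(2k+1)L/\eta+(3\delta+2\gamma)N+2}{\kappa^4(1-\delta)} . \tag{9}
$$

*With the default parameters there is a universal constant $C$ such that*

$$
\mathcal E\le C\left[B+V+\sqrt{NkL}+(D+1)kL\right]. \tag{10}
$$

The proof has two parts. Each true entry prevents underprediction while it is active, whatever the other entries do. A single further account then limits overprediction in terms of underprediction. No account needs to represent a combination of vetoes.

*Proof.* Split the error as $\mathcal E=\mathcal E_-+\mathcal E_+$, where

$$
\mathcal E_-=\mathbb E\sum_t(p_t-q_t)_+,\qquad \mathcal E_+=\mathbb E\sum_t(q_t-p_t)_+ .
$$

The conditional mean of $(y_t-q_t)^2$ is $p_t-2p_tq_t+q_t^2$. This is at most $p_t$ when $q_t\le p_t$, and at most $q_t$ when $p_t\le q_t$. Taking expectations in Eq. (8) and using $v_t^2\le|v_t|$, we obtain

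$$
\mathbb E\sum_{t\in I}\rho_t\Big[v_t(p_t-q_t)-\delta|v_t|\max(p_t,q_t)\Big]\le L/\eta . \tag{11}
$$

*Underprediction.* For entry $i$, let $\bar a_i$ be the largest level not exceeding $(1-\delta)a_i$. The spacing of the levels gives

$$
\bar a_i\ge(1-\delta-\gamma)a_i-1/T. \tag{12}
$$

Apply Eq. (11) on $I_i$ to the up account with veto $j_i$ and level $\bar a_i$. Whenever $v_t>0$, Eq. (6) gives $q_t\le\bar a_i\le a_i$. In those bins,

$$
p_t-\delta\max(p_t,q_t)\ge p_t-\delta\max(p_t,a_i)\ge\bar a_i-(a_i-p_t)_+ .
$$

Equation (6) also gives $v_t(\bar a_i-q_t)=x_{j_i,t}(\bar a_i-q_t)_+$. Each summand in Eq. (11) is therefore at least

$$
x_{j_i,t}\left[\kappa(\bar a_i-q_t)_+-\kappa^{-1}(a_i-p_t)_+\right],
$$

and hence

$$
\mathbb E\sum_{t\in I_i}x_{j_i,t}(\bar a_i-q_t)_+\le\kappa^{-2}(L/\eta+V_i). \tag{13}
$$

Let $\bar\ell_t$ be the prediction of the list with each $a_i$ replaced by $\bar a_i$. Equation (12) implies

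$$
p_t-\bar\ell_t\le(p_t-\ell_t)_++(\delta+\gamma)p_t+1/T .
$$

Since $\bar\ell_t$ is a maximum over entries,

$$
(\bar\ell_t-q_t)_+\le\sum_i\mathbf 1\{t\in I_i\}\,x_{j_i,t}(\bar a_i-q_t)_+ .
$$

Adding these two bounds, summing over bins, and using Eq. (13), we find

$$
\mathcal E_-\le\kappa^{-2}\left[B+V+kL/\eta+(\delta+\gamma)N+1\right]. \tag{14}
$$

*Overprediction.* Apply Eq. (11) on the whole run to the down account with the constant veto and level $c_0=0$. Its summand is

$$
\rho_t\varphi_{0,t}\left[(1-\delta)(q_t-p_t)_+-(p_t-q_t)_+-\delta p_t\right].
$$

If $q_t>p_t$, then $q_t>0$ and so $\varphi_{0,t}=1$. The summand is thus at least

$$
\kappa(1-\delta)(q_t-p_t)_+-\kappa^{-1}\left[(p_t-q_t)_++\delta p_t\right].
$$

It follows that

$$
\mathcal E_+\le\frac{\mathcal E_-+\delta N+L/\eta}{\kappa^2(1-\delta)} . \tag{15}
$$

Equations (14) and (15) give Eq. (9).

For Eq. (10), take the largest default rate not exceeding $\sqrt{kL/N}$, which exists because $N\le T$. Then $1/\eta\le\max(4D+4,\,2\sqrt{N/(kL)})$. Also $\delta N\le\sqrt{NkL}$ and $\gamma N\le\sqrt N$, and the denominator of Eq. (9) is at least $3/64$. ∎

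The standard way to handle delay is to run $D+1$ interleaved copies of a forecaster [17], which would multiply the square-root term by $\sqrt{D+1}$. Here the cost is additive, as in the stochastic problems of Ref. [18], even though the detector need not be stationary. We now show that both terms in Eq. (10) are necessary.

**Theorem 2.** *Let $M\ge2k+1$ and $K=k\lfloor\log_2[(M-1)/k]\rfloor$, and suppose $K\le N\le T$. For every forecaster with latency $D$, randomized or not, there is a detector with at most $N$ expected glitches whose probability is exactly a list of at most $k+1$ entries, and for which*

$$
\mathcal E\ge\max\left\{\tfrac1{16}\sqrt{NK},\ \tfrac14\min\big[(D+1)K,\,N\big]\right\}. \tag{16}
$$

*Proof.* We use Assouad's method of averaging over independent bits. Let $b=K/k$. Form $k$ groups of $2^b$ vetoes, and name the vetoes in each group by the binary strings of length $b$. Choose one true veto uniformly from each group. Their names form $K$ independent fair bits.

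Give each pair of group and bit position a block of $\nu\le N/K$ consecutive bins. In that block, activate exactly those vetoes of the group whose names have a 1 in that position, along with the constant veto. Give the true vetoes probability $a$. Give the constant veto probability $a_0<a$ during the blocks, and set $p_t=0$ afterward.

The probability in each block is then $a$ or $a_0$ according to one bit. We draw the labels independently, and there are at most $K\nu\le N$ glitches.

For the first bound, take $\nu=\lfloor N/K\rfloor$, $\zeta=(32\nu)^{-1/2}$, $a=\frac12+\zeta$, and $a_0=\frac12-\zeta$. Flipping one bit changes the distribution of only $\nu$ labels. The Kullback–Leibler divergence is

$$
2\nu\zeta\ln\frac{1+2\zeta}{1-2\zeta}\le16\nu\zeta^2=\tfrac12 .
$$

By Pinsker's inequality, the total variation distance is at most $1/2$. Any $q$ satisfies $|q-a|+|q-a_0|\ge2\zeta$, so the error in each bin of the block, averaged over its bit, is at least $\zeta/2$. The total is at least $K\nu\zeta/2\ge\sqrt{NK}/16$, where we used $\nu\ge N/(2K)$.

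For the second bound, take $a=1$, $a_0=0$, and $\nu=\min(D+1,\lfloor N/K\rfloor)$. No label from a block is available during that block, so the average error is at least $1/2$ per bin. The total is at least $K\nu/2\ge\min[(D+1)K,N]/4$.

In each case, some choice of the bits gives at least the average error. ∎

If $k\le\sqrt M$ and $T$ is bounded by a fixed power of $M$, then $K$ and $kL$ agree up to constants. For $(D+1)K\le N$, Theorems 1 and 2 therefore determine the minimax error:

$$
\mathcal E_{\rm minimax}\asymp\sqrt{Nk\ln M}+(D+1)\,k\ln M . \tag{17}
$$

## IV. USE OF THE GLITCH PROBABILITY

We first translate the error bound into efficiency and compare it with existing classifiers. We then use it to assess witness channels.

### A. Identification of glitches

#### 1. Methods

Fix a threshold $\theta<1$. Let $f_t\in[0,1]$ be an $\mathcal F_t$-measurable flag equal to 1 when $q_t>\theta$ and 0 when $q_t<\theta$. Its deadtime is $\sum_tf_t$. We replace Eq. (2) by

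$$
\hat P(\text{glitch}|\text{flag})=\frac{\sum_tf_tq_t}{\sum_tf_t}.
$$

This is available in real time and involves no coincidence or clustering window. Its numerator tracks the number of flagged glitches, since Eq. (1) gives $|\mathbb E\sum_tf_t(y_t-q_t)|\le\mathcal E$.

The same error controls efficiency. Let $f^*_t\in[0,1]$ be any $\mathcal F_t$-measurable flag, including the optimal one that knows $p_t$. Write

$$
p_t=(p_t-q_t)+(q_t-\theta)+\theta ,
$$

and note that $(f^*_t-f_t)(q_t-\theta)\le0$. Then

$$
\mathbb E\sum_t(f_t^*-f_t)\,y_t\le\mathcal E+\theta\,\mathbb E\sum_t(f_t^*-f_t). \tag{18}
$$

At equal expected deadtime, no classifier using this information can exceed our efficiency by more than $\mathcal E/N$. At equal expected flagged clean time, the two expectations in Eq. (18) coincide, and the bound becomes $\mathcal E/[(1-\theta)N]$. These bounds hold at every threshold.

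#### 2. Results

**Comparison with OVL.** We consider the greedy form of OVL's ordering rule. At each step, it appends the veto with the largest glitch fraction on the training time not yet vetoed. Only vetoes whose Poisson significance, $-\ln P$, is at least $s_0$ are eligible. For binned data, use percentage and efficiency over deadtime are both proportional to this fraction at a given step. The rule therefore covers the weighted combination of these two metrics used in Ref. [4].

We allow any calibration that depends on the training data and on the first active veto in the list. Reference [4] proposes a significance cut as the remedy for overfitting. The next result shows that no fixed cut removes the problem.

**Proposition 1.** *Fix $D$, $0<a<1$, and an integer $m\ge\max(2,s_0/3.6)$. There is a sequence of detectors, each with one unchanging coupling and with $N\to\infty$, for which the following holds. On the evaluation data, the error of the greedy rule divided by the expected number of glitches is at least $a^m/(em)-o(1)$. The same ratio for our pipeline is $O(\sqrt{\ln N/N})$.*

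*Proof.* The data consist of $m+1$ stretches of $100J$ bins each. The first $m$ are used for training and the last for evaluation. There are $J$ mutually disjoint decoy vetoes, each active in one bin per stretch. A witness $x_A$ is active independently with probability $\omega=1-1/m$ in each decoy bin, and nowhere else. We set $p_t=a\,x_{A,t}$.

Call a decoy *perfect* if all $m$ of its training bins contain glitches. This has probability $(a\omega)^m$. As long as only decoys have been appended, at most 1% of the remaining bins contain glitches. A perfect decoy then has Poisson tail probability at most

$$
\frac{(m/100)^m}{m!}\le\left(\frac e{100}\right)^m\le e^{-s_0},
$$

so it is eligible.

While a perfect decoy remains, the rule appends only vetoes with glitch fraction 1, and these remove no clean bins. The constant veto has clean training bins. So does the witness, with probability tending to 1 as $J\to\infty$. In that event, every perfect decoy precedes both.

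In the evaluation bin of a perfect decoy, the output therefore does not depend on $x_A$. Its mean error is at least $a\min(\omega,1-\omega)=a/m$. The evaluation stretch has $Ja\omega$ expected glitches, so the relative error is at least

$$
\frac{a^m\omega^{m-1}}m-o(1)\ge\frac{a^m}{em}-o(1).
$$

For our pipeline, Eq. (10) with $k=1$ and $B=V=0$ bounds the error over the entire run by $O(\sqrt{J\ln J})$. ∎

With $s_0=20$, $m=6$, and $a=0.99$, this floor exceeds 5%.

**Comparison with frozen classifiers.** The networks of Ref. [6] are trained once and then applied to other data. Over the period of application, any such classifier is a forecaster with latency $D=T$. If the couplings of Theorem 2 switch on after training, its worst-case error is at least $N/4$, whatever its architecture. For the same class of detectors, our relative error tends to zero whenever $(D+1)kL/N\to0$ at our own latency $D$.

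**Comparison on arbitrary data.** A real detector may be poorly described by any short list. To cover this case, we supply an existing classifier's flag and its complement as two of the vetoes. The following guarantee adapts the omniprediction argument [12] to rare events and delayed labels. It involves no probabilistic assumption.

**Theorem 3.** *Suppose $x_t$ and $1-x_t$ are both vetoes. Let $I$ be any interval, containing $n$ glitches. For $\eta\in\mathcal H$, put*

$$
\lambda=\frac{1+\delta}{\kappa^2(1-\delta)},\qquad \varepsilon=(\lambda-1)n+\frac{2\lambda L}\eta .
$$

*Extend the flags by $\varphi_{-1,t}=1$ and $\varphi_{G+1,t}=0$. Then some mixture $f$ of two adjacent flags has the same deadtime as $x$ on $I$ and satisfies*

$$
\sum_{t\in I}f_ty_t\ge\sum_{t\in I}x_ty_t-(1+\gamma)\varepsilon-\gamma n-1 . \tag{19}
$$

*With the default parameters, the deficit is $O(\sqrt{(D+1)nL}+(D+1)L)$.*

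*Proof.* For one account, let $Z_\pm=\sum_{t\in I}(\pm z_t)_+$. Since $z_t^2\le|z_t|$, Lemma 1 gives

$$
\kappa(1-\delta)Z_+-\kappa^{-1}(1+\delta)Z_-\le L/\eta ,
$$

and so $Z_+\le\lambda(Z_-+L/\eta)$. It follows that

$$
Z_+-Z_-\le(\lambda-1)\min(Z_+,Z_-)+\lambda L/\eta .
$$

For an up account, only glitches contribute to $Z_+$. For a down account, only glitches contribute to $Z_-$. In both cases the minimum is at most $\sum_I|v_t|y_t$.

At level $g$, take the up account of $x$ and the down account of $1-x$. Their values of $v_t$ sum to $x_t-\varphi_{g,t}$, and their absolute values sum to at most 1. By Eq. (6), each satisfies $v_t(y_t-c_g)\le z_t$. Adding the two bounds gives

$$
H-H_g\le\varepsilon+c_g(d-d_g). \tag{20}
$$

Here $H$ and $d$ are the glitch count and deadtime of $x$ on $I$, and $H_g$ and $d_g$ are those of $\varphi_g$. Equation (20) also holds trivially for the two added flags, with $c_{-1}=0$ and $c_{G+1}=1$.

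Choose $g$ with $d_{g+1}\le d\le d_g$, and choose $f=u\varphi_g+(1-u)\varphi_{g+1}$ with deadtime $d$. Put

$$
\Delta=u(d_g-d)=(1-u)(d-d_{g+1}).
$$

Averaging Eq. (20) over the two levels bounds the deficit by

$$
\varepsilon+(c_{g+1}-c_g)\Delta\le\varepsilon+\gamma c_g\Delta+1 .
$$

Equation (20) also gives $c_g\Delta\le c_g(d_g-d)\le\varepsilon+n$, which proves Eq. (19).

Finally, $\lambda-1=O((D+1)\eta)$. The stated rate follows by taking the largest default $\eta$ not exceeding $\sqrt{L/[(D+1)n]}$. ∎

One run can include many thresholds from both iDQ and TITAN, at a cost that enters the bound only through $\ln M$. It then matches every supplied operating point on every interval, up to the deficit in Eq. (19). This applies in particular to a binned version of the O3b flags of Ref. [4].

To indicate the size of the constants, take $T=10^7$, $M=N=n=10^5$, $D=0$, $\gamma=0.005$, and $\mathcal H=\{1/16,1/32\}$, so that $L<37.2$. For an exact list with ten entries, Eq. (9) with $\eta=1/16$ gives $\mathcal E<0.25N$. Equation (19) with $\eta=1/32$ gives a deficit below $0.07n$. These are worst-case bounds, and they grow with latency.

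### B. Identification of witness channels

Reference [4] associates channels with Gravity Spy classes [19] through coincidence counts, and OmegaNeuron [20] finds witnesses through spectrogram similarity. Neither measures whether a channel adds information beyond the other channels. Theorem 1 gives a way to do so.

Let $y_t$ label a single glitch class, so that $N$ counts only that class. Run the pipeline twice, obtaining $q_t$ with all vetoes and $q'_t$ with one subsystem removed. Define the observable quantity

$$
S=\sum_t|q_t-q'_t| .
$$

Suppose the class probability is exactly a list, and let $R$ be the right side of Eq. (9) for the full run. The triangle inequality gives

$$
\mathbb E\,\Big|\,S-\sum_t|p_t-q'_t|\,\Big|\le R . \tag{21}
$$

Thus $S$ measures the error made without the subsystem.

If the list uses none of the removed vetoes, Theorem 1 applies to both runs and $\mathbb ES\le2R$. This holds however strongly those vetoes correlate with the glitches. If instead every forecast made without the subsystem has error at least $\beta N$, then $\mathbb ES\ge\beta N-R$. The two cases separate once $R<\beta N/3$.

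This identifies subsystems that are needed for prediction. It does not establish where a glitch originates.

## V. CONCLUSION

We have constructed a low-latency glitch probability that needs no coincidence windows, density estimation, or retraining schedule. For detectors described by a time-dependent veto list, its error attains the minimax rate in Eq. (17), and its flags approach the best possible efficiency at every threshold. Greedy veto ordering and frozen classifiers can both retain a constant relative error in this setting. For other detectors, Theorem 1 bounds the additional error by the mismatch with the best list, and Theorem 3 limits any loss relative to a supplied classifier.

We have not run the pipeline on detector data, and we do not claim a new O3b detection count. The optimality concerns worst-case expected error up to constants, and the bounds remain loose at the scale of one observing run. The probability also refers to Omicron labels, so it inherits their errors. Measuring the practical gain over OVL and TITAN on archived data is the natural next step.

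## REFERENCES

[1] R. Essick, P. Godwin, C. Hanna, L. Blackburn, and E. Katsavounidis, Mach. Learn.: Sci. Technol. **2**, 015004 (2021).

[2] R. Essick, L. Blackburn, and E. Katsavounidis, Class. Quantum Grav. **30**, 155010 (2013).

[3] M. Trevor *et al.*, "PyCBC Live search for compact binary mergers in Advanced LIGO and Virgo's fourth observing run," arXiv:2606.07679.

[4] R. Huxford, R. N. George, M. Trevor, Z. Yarbrough, and P. Godwin, "Performance of iDQ ahead of LIGO, Virgo, and KAGRA's fourth observing run," arXiv:2412.04638.

[5] F. Robinet *et al.*, SoftwareX **12**, 100620 (2020).

[6] D. Chintala *et al.*, "Neural-network identification of LIGO noise transients using binary auxiliary-channel activity," arXiv:2611.24485.

[7] M. J. Kearns and R. E. Schapire, J. Comput. Syst. Sci. **48**, 464 (1994).

[8] N. Littlestone, Mach. Learn. **2**, 285 (1988).

[9] P. Auer and M. K. Warmuth, Mach. Learn. **32**, 127 (1998).

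[10] V. Vovk, A. Takemura, and G. Shafer, "Defensive forecasting," Proc. AISTATS (2005).

[11] Ú. Hébert-Johnson, M. P. Kim, O. Reingold, and G. N. Rothblum, "Multicalibration: Calibration for the (computationally-identifiable) masses," Proc. ICML (2018).

[12] P. Okoroafor, R. Kleinberg, and M. P. Kim, "Near-optimal algorithms for omniprediction," arXiv:2501.17205.

[13] I. Globus-Harris, D. Harrison, M. Kearns, A. Roth, and J. Sorrell, "Multicalibration as boosting for regression," Proc. ICML (2023).

[14] G. Noarov and A. Roth, "Defensive boosting for online probabilistic forecasting," arXiv:2608.13554.

[15] A. T. Kalai, V. Kanade, and Y. Mansour, J. Comput. Syst. Sci. **78**, 1481 (2012).

[16] S. W. Roberts, Technometrics **8**, 411 (1966).

[17] M. J. Weinberger and E. Ordentlich, IEEE Trans. Inf. Theory **48**, 1959 (2002).

[18] P. Joulani, A. György, and C. Szepesvári, "Online learning under delayed feedback," Proc. ICML (2013).

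[19] J. Glanzer *et al.*, Class. Quantum Grav. **40**, 065004 (2023).

[20] B. Aleman and D. Davis, "OmegaNeuron: Applying GravitySpy similarity methods to the search for LIGO glitch witnesses," arXiv:2602.23460.
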